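\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAc}{\mathsf{MA}(\mathrm{countable})}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title{Connectedness and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adapting a method of Baldwin, Beaudoin and Medini, we use Martin's Axiom for countable posets to construct a connected countable dense homogeneous subspace $X$ of the plane that is not strongly $2$-homogeneous. This gives a consistent negative answer to the metrizable case of a problem of Watson. Under the Continuum Hypothesis, $X$ can also be made meager in itself, which answers a question of Hru\v{s}\'ak and Van Mill. For Polish spaces we answer Watson's problem positively in $\ZFC$: apart from the line and the circle, every non-trivial connected analytic countable dense homogeneous space is strongly $n$-homogeneous for all $n$.
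\end{abstract}

\maketitle

\section{Introduction}

Spaces are separable and metrizable unless we say otherwise, and a space is \emph{non-trivial} if it has more than one point. We follow \cite{kechris} for descriptive set theory. A space $X$ is \emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$. It is \emph{$n$-homogeneous} if the same holds for subsets of size $n$, and \emph{strongly $n$-homogeneous} if every bijection between two subsets of size $n$ extends to a homeomorphism of $X$. A set $S$ \emph{separates} $X$ if $X\setminus S$ is the union of two disjoint non-empty open sets. It separates $x$ from $y$ if these sets can be chosen so that one contains $x$ and the other contains $y$.

The study of how these notions interact in connected spaces goes back to Bennett \cite{bennett} and, for locally compact spaces, to Ungar \cite{ungar}. The strongest general results are the following (see \cite{vanmilln} for (a) and (c), and \cite{vanmills} for (b)).

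\begin{theorem}[Van Mill]\label{vm}
Let $X$ be a non-trivial connected $\CDH$ space.
\begin{enumerate}
\item[(a)] $X$ is $n$-homogeneous for every $n$.
\item[(b)] If no set of size $n-1$ separates $X$, then $X$ is strongly $n$-homogeneous.
\item[(c)] If $X$ is locally connected, then $X$ is strongly $2$-homogeneous.
\end{enumerate}
\end{theorem}

Problem 136 of Watson \cite{watson} asks whether every connected $\CDH$ space, metrizable or not, is strongly $2$-homogeneous. In \cite{vanmilln}, Van Mill gave a Lindel\"of counterexample, which is not metrizable. To our knowledge the metrizable case has remained open, with no counterexample known under any axiom and no proof known for Polish spaces. We deal with definable spaces first.

\begin{proposition}\label{order}
Let $X$ be a connected space and let $\pi$ be a continuous bijection from $X$ onto a non-trivial interval $I\subseteq\RRR$.
\begin{enumerate}
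\item[(a)] For every homeomorphism $h$ of $X$, the map $\pi h\pi^{-1}$ is a monotone homeomorphism of $I$.
\item[(b)] If $X$ is homogeneous and analytic, then $X\approx\RRR$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r<s$ in $I$, the preimage of $[r,s]$ is a retract of $X$, so it is connected. Hence $y$ separates $x$ from $z$ exactly when $\pi(y)$ lies strictly between $\pi(x)$ and $\pi(z)$. Thus the bijection $\pi h\pi^{-1}$ preserves betweenness, and (a) follows.

Now let $X$ be homogeneous and analytic. By (a), the interval $I$ is open. Let $W$ be the union of all open sets whose image under $\pi$ is meager. Then $\pi[W]$ is meager, so $W\neq X$. By (a), the set $W$ is preserved by all homeomorphisms, so $W=\varnothing$.

Since $\pi$ maps open sets to analytic sets, $\pi^{-1}$ is Baire measurable. Therefore its restriction to some comeager $G\subseteq I$ is continuous \cite[Theorem 8.38]{kechris}. As $W=\varnothing$, the set $\pi^{-1}[G]$ is dense in $X$. Given $r\in G$ and a closed neighborhood $V$ of $\pi^{-1}(r)$, choose an open interval $J\ni r$ with $\pi^{-1}[J\cap G]\subseteq V$. By density, $\pi^{-1}[J]\subseteq V$. So $\pi^{-1}$ is continuous at $r$, and hence everywhere, by (a) and homogeneity.
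\end{proof}

\begin{theorem}\label{definable}
Let $X$ be a non-trivial connected analytic $\CDH$ space. Then $X\approx\RRR$, or $X\approx S^1$, or $X$ is strongly $n$-homogeneous for every $n$.
\end{theorem}
\begin{proof}
Say that a space is \emph{linear} if, among any three of its points, one separates the other two. It is classical that a connected linear space carries a linear order whose open rays are open sets (see \cite{kok}). The order topology is then connected and separable, so the space admits a continuous bijection onto an interval. By Proposition \ref{order}, every non-trivial connected linear homogeneous analytic space is homeomorphic to $\RRR$.

By Theorem \ref{vm}(b), we may assume that some finite set separates $X$. Let $n$ be the least size of such a set. By Theorem \ref{vm}(a), every set of size $n$ separates $X$. If $n=1$, then $X$ is linear by $3$-homogeneity, so $X\approx\RRR$.

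Assume that $n\geq 2$. Take $F$ of size $n$ and split $X\setminus F$ into non-empty open sets $U$ and $V$. Let $F'$ consist of one point $y\in U$ and $n-1$ points of $V$, and split $X\setminus F'$ into non-empty open sets $U'$ and $V'$. By the minimality of $n$, the point $y$ is in the closure of both $U'$ and $V'$. Hence $U\cap U'\neq\varnothing$. The boundary of $U\cap U'$ is contained in $(F\cap U')\cup\{y\}$, so the latter set separates $X$. This gives $|F\cap U'|\geq n-1$, and similarly $|F\cap V'|\geq n-1$. It follows that $n=2$ and that each of the pairs $F$, $F'$ separates the points of the other.

By $4$-homogeneity, every set of four points splits into two pairs in this way. Therefore $X\setminus\{z\}$ is linear for every $z\in X$. It is connected because $n=2$, and it is homogeneous by Theorem \ref{vm}(b). So $X\setminus\{z\}\approx\RRR$ for every $z$. Thus $X$ is a connected $1$-manifold that no point separates, that is, a circle.
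\end{proof}

\begin{corollary}\label{positive}
Every connected analytic $\CDH$ space, in particular every Polish one, is strongly $2$-homogeneous.
\end{corollary}

Our main result is that Corollary \ref{positive} can fail without definability, even in the plane. Recall that $\MAc$ follows from $\CH$, and that it holds if and only if no non-empty Polish space is the union of fewer than $\cccc$ meager sets (see \cite[Theorem 7.13]{blass}).

\begin{theorem}\label{main}
Assume $\MAc$. Then there is a connected $\CDH$ dense subspace $X$ of $\RRR^2$ such that no homeomorphism of $X$ exchanges two distinct points. In particular, $X$ is not strongly $2$-homogeneous. Under $\CH$, the space $X$ can also be made meager in itself.
\end{theorem}

Hru\v{s}\'ak and Van Mill \cite{hrusakvanmill} showed that the existence of a non-trivial connected $\CDH$ space that is meager in itself is independent of $\ZFC$. They asked whether $\CH$ gives one in the plane, and the last part of Theorem \ref{main} shows that it does. See \cite{survey} for a survey of the area. The closest earlier planar example is due to Saltsman \cite{saltsman}, who used $\CH$ to obtain a connected $\CDH$ set that is not strongly locally homogeneous.

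The proof follows the scheme of Medini \cite{medini}, which builds on work of Baldwin and Beaudoin \cite{baldwinbeaudoin}. One grows a small set together with a group of homeomorphisms preserving it. Each stage adds a generic homeomorphism that matches two countable dense sets. It also adds a few points that rule out one unwanted homeomorphism, which has been listed in advance through its extension to a $\Gd$ set.

The new difficulty is that $X$ will be the graph of a function $\RRR\longrightarrow\RRR$, so it must meet every vertical line exactly once. Whenever a member of the group preserves a vertical line, $X$ must contain a fixed point on that line. We have to keep these demands compatible on all lines at once. This is done in \S2 by a transversality argument in the spirit of the Kupka--Smale theorem \cite{smale}. We build $X$ in \S3 and check its properties in \S4.

We have not been able to obtain a counterexample in $\ZFC$ alone.

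\begin{question}
Is there in $\ZFC$ a connected $\CDH$ space that is not strongly $2$-homogeneous?
\end{question}
\noindent By the proofs above, any such space admits a continuous bijection onto $\RRR$ whose inverse is not Baire measurable.

\begin{question}
Does Martin's Axiom suffice for the last part of Theorem \ref{main}?
\end{question}

\section{Results on generic homeomorphisms}

From now on, $\pi:\RRR^2\longrightarrow\RRR$ is the first projection. A subset of $\RRR^2$ is a \emph{graph} if $\pi$ is injective on it. Let $\GG$ be the set of all homeomorphisms of $\RRR^2$ of the form
$$
g(x,y)=(\varphi(x),\varphi'(x)y+u(x)),
$$
where $\varphi$ is $C^1$ with $\varphi'>0$, the function $u$ is continuous, and $\varphi-\id$, $\varphi'-1$ and $u$ vanish at infinity. We write $g=(\varphi_g,u_g)$. The supremum norms of these three functions identify $\GG$ with an open subset of a separable Banach space. Given $\HH\subseteq\GG$, every $w$ in the generated group $\langle\HH\rangle$ induces an increasing $C^1$ diffeomorphism $\varphi_w$ of $\RRR$, and is affine on each vertical line.

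Let $S\subseteq\RRR$ be finite and $x\notin S$. Take a smooth compactly supported $\theta$ that equals $1$ near $x$ and $0$ near $S$. For small $s$ and $t$, the map $(\varphi_g+s\theta,u_g+t\theta)$ is a member of $\GG$ close to $g$. It agrees with $g$ over a neighborhood of $S$. Over a fixed neighborhood of $x$, it is $g$ followed by the translation by $(s,t)$. We call this operation \emph{shifting $g$ at $x$ while fixing $S$}.

Given $\HH\subseteq\GG$, form a multigraph on $\RRR$ with one edge joining $x$ to $\varphi_h(x)$ for each $h\in\HH$ and $x\in\RRR$. Its cycles, with directions ignored, will be called \emph{$\HH$-cycles}. Loops and pairs of parallel edges count as cycles. A pair $(\HH,X)$ is \emph{good} if the following conditions hold.
\begin{itemize}
\item $\HH\subseteq\GG$, the set $X$ is a graph, and $|\HH|,|X|<\cccc$.
\item $h[X]=X$ for every $h\in\HH$.
\item All vertices of all $\HH$-cycles belong to $\pi[X]$.
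\end{itemize}
The union of an increasing chain of good pairs is good, provided that it satisfies the bound on cardinalities.

\begin{lemma}\label{orbit}
If $(\HH,X)$ is good and $\pi(z)\notin\pi[X]$, then $(\HH,X\cup\{w(z):w\in\langle\HH\rangle\})$ is good.
\end{lemma}
\begin{proof}
The component of $\pi(z)$ in the multigraph misses $\pi[X]$, so it is a tree. Hence distinct reduced words in $\HH$ send $\pi(z)$ to distinct points outside $\pi[X]$, and the enlarged set is a graph. The other conditions are clear.
\end{proof}

The next theorem takes the place of the result of Baldwin and Beaudoin used in \cite{medini}.

\begin{theorem}\label{generic}
Let $(\HH,X)$ be good. Let $A,B\subseteq X$ be countable and dense in $\RRR^2$. Suppose that some $W\subseteq X\setminus(A\cup B)$ is dense in $\RRR^2$ and satisfies $h[W]=W$ for all $h\in\HH$.
\begin{enumerate}
\item[(a)] Under $\MAc$, there are $g\in\GG$ and $X'\supseteq X$ such that $g[A]=B$, the pair $(\HH\cup\{g\},X')$ is good, and $|X'|\leq|X|+|\HH|$.
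\item[(b)] If $\HH$ and $X$ are countable, then the same conclusion holds in $\ZFC$ with $X'=X$.
\end{enumerate}
\end{theorem}

Fix these data for the rest of the section, and let $D=\pi[X]$. Choose a countable $Y$ such that $A\cup B\subseteq Y\subseteq X$ and $Y\setminus(A\cup B)$ is dense in $\RRR^2$, taking $Y=X$ if $X$ is countable. Let
$$
\PP=\{g\in\GG:g[Y]=Y\text{ and }g[A]=B\}.
$$
A \emph{condition} is a finite partial injection $p$ from $Y$ to $Y$ such that, for all $z\in\dom(p)$, we have $z\in A$ if and only if $p(z)\in B$. Let $[p]=\{g\in\PP:p\subseteq g\}$. Give $\PP$ the topology whose base consists of the sets $O\cap[p]$, where $O$ is open in $\GG$ and $p$ is a condition. This topology is Polish, because $g\mapsto(g,g\upharpoonright Y,g^{-1}\upharpoonright Y)$ embeds $\PP$ as a closed subset of $\GG\times Y^Y\times Y^Y$, with $Y$ discrete.

The following is a version of the classical smooth back-and-forth argument (compare \cite{franklin}). It shows in particular that $\PP\neq\varnothing$.

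\begin{lemma}\label{approx}
If $O$ is open in $\GG$ and some member of $O$ extends the condition $p$, then $O\cap[p]\neq\varnothing$.
\end{lemma}
\begin{proof}
Let $g\in O$ extend $p$, and let $S=\pi[\dom(p)]$. If $z\in Y\setminus\dom(p)$, then $\pi(z)\notin S$. By an arbitrarily small shift at $\pi(z)$ fixing $S$, we can send $z$ into whichever of the dense sets $B$ and $Y\setminus B$ is required.

If $z\in Y\setminus\ran(p)$, then $x=\pi(g^{-1}(z))\notin S$, because $Y$ is a graph. Pick $z'$ close to $g^{-1}(z)$ in $A$ or in $Y\setminus A$, as required, and shift $g$ at $x$ by $z-g(z')$ while fixing $S$. The new map sends $z'$ to $z$.

In both cases we obtain an extension of a larger condition. Alternate these steps along an enumeration of $Y$, with shifts so small that the resulting sequence converges in $O$. Its limit belongs to $[p]$.
\end{proof}

A \emph{system} in the unknowns $x_1,\ldots,x_n$ is a finite list of equations of the forms
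$$
x_j=d\quad(d\in D),\qquad x_k=\varphi_h(x_j)\quad(h\in\HH),\qquad x_k=\varphi(x_j).
$$
Equations of the third form are called \emph{new}, and we require that no two of them have the same argument $x_j$. There are at most $|X|+|\HH|$ systems. A \emph{solution for $g$} is a tuple of \emph{distinct} reals that satisfies the equations with $\varphi=\varphi_g$. It is \emph{non-degenerate} if the gradients of the equations (left side minus right side) are linearly independent at that tuple.

A system is \emph{cyclic} if it consists of $n$ equations of the last two forms, at least one of them new, and the corresponding pairs $\{j,k\}$ form a single cycle through $1,\ldots,n$. Every $(\HH\cup\{g\})$-cycle that is not an $\HH$-cycle is a solution for $g$ of a cyclic system.

We will use two facts repeatedly. The first holds because $\PP\times\RRR^n$ is second-countable. The second is the implicit function theorem with a continuous parameter.
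\begin{enumerate}
\item[(F1)] If every point of $Z\subseteq\PP\times\RRR^n$ has a neighborhood in $Z$ whose projection to $\PP$ is nowhere dense, then the projection of $Z$ is meager.
\item[(F2)] Let $x^0$ be a non-degenerate solution for $g_0$ of a system of $n$ equations in $n$ unknowns. Then there are open sets $O\ni g_0$ in $\GG$ and $U\ni x^0$ in $\RRR^n$, with all tuples in $U$ injective, such that each $g\in O$ has exactly one solution $x(g)\in U$. Moreover, $x(g)$ depends continuously on $g$.
\end{enumerate}

\begin{lemma}\label{hyperbolic}
For each cyclic system, the set of $g\in\PP$ for which it has a degenerate solution is meager.
\end{lemma}
\begin{proof}
Number the unknowns so that $x_k=\varphi(x_1)$ is one of the equations. The remaining equations form a path. Given $g$, they express $x_2,\ldots,x_n$ as functions of $x_1$, by composing maps of the forms $\varphi_h^{\pm1}$ and $\varphi_g^{\pm1}$. Write $x_k=\psi_g(x_1)$, where $\psi_g=\id$ if $n=1$. The gradients of the path equations are independent, and they are orthogonal to the vector $(dx_j/dx_1)_{j\leq n}$. Hence, at a degenerate solution, $x_1$ is a \emph{double zero} of $\varphi_g-\psi_g$, meaning that this function and its derivative both vanish there.

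Let $x^0$ be a degenerate solution for $g_0$. Choose a bounded open interval $I\ni x_1^0$ whose closure contains no other coordinate of $x^0$. Then choose a compact neighborhood $J\subseteq I$ of $x_1^0$ and an open $O\ni g_0$ such that the path equations put $x_2,\ldots,x_n$ outside the closure of $I$ whenever $g\in O$ and $x_1\in J$. The path equations evaluate $\varphi$ only at $x_2,\ldots,x_n$. So, for $g\in O$, changing $\varphi_g$ inside $I$ does not change $\psi_g$ near $J$. The set
$$
C=\{g\in O:\varphi_g-\psi_g\text{ has a double zero in }J\}
$$
is closed in $O$. By (F1), it suffices to show that $C\cap\PP$ is nowhere dense in $\PP$.

Let $g\in O'\cap[p]$, where $O'\subseteq O$ is open. Take a smooth $\theta$ with compact support in $I$ that vanishes on $\pi[\dom(p)]$ and has only finitely many zeros in $J$, all of them simple. A polynomial times a bump function will do. Take a continuous compactly supported $\chi$ such that $\chi(x)=\theta'(x)y$ for all $(x,y)\in\dom(p)$. For small $s$, the map
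$$
g_s=(\varphi_g+s\theta,\;u_g-s\chi)
$$
belongs to $O'$ and extends $p$.

Each zero of $\theta$ in $J$ is a double zero of $\varphi_g+s\theta-\psi_g$ for at most one $s$. A double zero at any other point of $J$ makes $s$ a critical value of the $C^1$ function $(\psi_g-\varphi_g)/\theta$. By Sard's theorem in one variable, the critical values form a null set. So $g_s\in O'\setminus C$ for some small $s$. By Lemma \ref{approx}, the open set $(O'\setminus C)\cap[p]$ is non-empty.
\end{proof}

\begin{lemma}\label{over}
Consider a system of $n+1$ equations in $n$ unknowns whose last equation is $x_k=\varphi(x_1)$. The set of $g\in\PP$ for which it has a solution with $x_1\notin\pi[Y]$ that is non-degenerate for the first $n$ equations is meager.
\end{lemma}
\begin{proof}
Given such a solution $x^0$ for $g_0$, apply (F2) to the first $n$ equations to get $O$, $U$ and $x(g)$. Let $C$ be the set of $g\in O$ for which $x(g)$ satisfies the last equation. It is closed in $O$. By (F1), it suffices to show that $C^*=\{g\in C\cap\PP:x_1(g)\notin\pi[Y]\}$ is nowhere dense in $\PP$.

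Suppose that $g\in C^*\cap O'\cap[p]$, where $O'\subseteq O$ is open. Shift $g$ at $x_1(g)$ by $(s,0)$, with $s\neq0$ small, while fixing $\pi[\dom(p)]\cup\{x_2(g),\ldots,x_n(g)\}$. The resulting $\tilde g\in O'$ extends $p$. None of the first $n$ equations evaluates $\varphi$ at $x_1$, so $x(\tilde g)=x(g)$, and the last equation now fails. Thus $\tilde g\notin C$, and $(O'\setminus C)\cap[p]\neq\varnothing$ by Lemma \ref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}(a)]
By $\MAc$, some $g\in\PP$ avoids all the meager sets given by Lemmas \ref{hyperbolic} and \ref{over}. In the real vector space with basis $\{e_x:x\in\RRR\}$, consider the following indexed family of vectors:
\begin{enumerate}
\item[(i)] $e_x$, for $x\in D$;
\item[(ii)] $e_{\varphi_h(x)}-\varphi_h'(x)e_x$, for $h\in\HH$ and $x\notin D$;
\item[(iii)] $e_{\varphi_g(x)}-\varphi_g'(x)e_x$, for $x\notin\pi[Y]$.
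\end{enumerate}
These are the gradients of equations of the three forms. We claim that the family is linearly independent.

The vectors in (ii) are supported outside $D$ and correspond to the edges of a forest. Every non-empty finite set of such edges has a leaf, so (i) and (ii) together are independent. Suppose now that $v_0,\ldots,v_m$ is a minimal dependent subfamily. We may assume that $v_0$ is of kind (iii). Let $x_1,\ldots,x_n$ be the distinct points occurring in these vectors, where $x_1\notin\pi[Y]$ is the parameter of $v_0$.

If $v_0=0$, then $x_1$ is a degenerate solution of $x_1=\varphi(x_1)$, contrary to the choice of $g$. Otherwise all the $v_l$ are non-zero, and every point occurring in $v_l$ has a non-zero coefficient there. By minimality, each point occurs in at least two of the vectors. Each vector involves at most two points, so $n\leq m+1$. Also $n\geq m$, because $v_1,\ldots,v_m$ are independent.

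If $n=m$, then the equations corresponding to $v_1,\ldots,v_m,v_0$ have a solution of the kind described in Lemma \ref{over}. If $n=m+1$, then each vector involves exactly two points and each point occurs in exactly two vectors. By minimality the corresponding edges form a single cycle, and we have a degenerate solution of a cyclic system. Both cases contradict the choice of $g$, so the claim holds.

By the claim, there is a linear functional that takes the value $y$ at $e_x$ for every $(x,y)\in X$, the value $u_h(x)$ at each vector in (ii), and the value $u_g(x)$ at each vector in (iii). Let $F(x)$ be its value at $e_x$. Then
$$
F(\varphi_h(x))=\varphi_h'(x)F(x)+u_h(x)
$$
for all $x\in\RRR$ and all $h\in\HH\cup\{g\}$. Indeed, the instances not covered by (ii) and (iii) hold because $h[X]=X$ for $h\in\HH$ and $g[Y]=Y$. So the graph of $F$ contains $X$ and is preserved by $\HH\cup\{g\}$.

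Every solution for $g$ of a cyclic system is non-degenerate, hence isolated. So each cyclic system has only countably many solutions for $g$. Therefore at most $|X|+|\HH|$ points lie on $(\HH\cup\{g\})$-cycles. Let $D'$ be the smallest set that contains these points and $D$ and is closed under $\varphi_h^{\pm1}$ for all $h\in\HH\cup\{g\}$. The graph $X'$ of $F\upharpoonright D'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}(b)]
Here $Y=X$, and there are only countably many systems. Every $g\in\PP$ preserves $X$, so each $(\HH\cup\{g\})$-cycle lies either inside $D$ or outside $D$. Fix a cyclic system, and let $Z$ consist of all $(g,x)\in\PP\times\RRR^n$ such that $x$ is a non-degenerate solution for $g$ with all coordinates outside $D$. By Lemma \ref{hyperbolic} and the Baire category theorem, it is enough to show that the projection of $Z$ is meager.

Apply (F2) at a point of $Z$ to get $O$, $U$ and $x(g)$. Let $O'\subseteq O$ be open, and suppose that $g\in O'\cap[p]$ and $(g,x(g))\in Z$. By (F1), it suffices to find a non-empty open subset of $O'\cap[p]$ on which $x(\cdot)$ takes its values in $D^n$.

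Write $x(g)=(x_1,\ldots,x_n)$. To each edge $x_k=\varphi_h(x_j)$ of the cycle, where $h\in\HH\cup\{g\}$, attach the linear equation $y_k-\varphi_h'(x_j)y_j=u_h(x_j)$. By non-degeneracy, these $n$ equations have a common solution. The points $z_j=(x_j,y_j)$ then satisfy $h(z_j)=z_k$ along every edge.

Deleting the new edges breaks the cycle into paths, some of which may be single vertices. In each path, replace one $z_j$ by a nearby point of $W$, and transport that point along the path by the maps in $\HH$. This yields points $\tilde z_j\in W$, as close to the $z_j$ as we wish, that satisfy $h(\tilde z_j)=\tilde z_k$ along every edge that is not new.

The points $x_j$ are distinct and lie outside $\pi[\dom(p)]$. So small shifts of $g$ at these points, with disjoint supports and fixing $\pi[\dom(p)]$, give a map $\tilde g\in O'$ that extends $p$ and satisfies $\tilde g(\tilde z_j)=\tilde z_k$ along every new edge. Since $W$ misses $A\cup B$, adding these pairs $(\tilde z_j,\tilde z_k)$ to $p$ gives a condition $q$. By Lemma \ref{approx}, the set $O'\cap[q]$ is non-empty. For each of its members, the unique solution in $U$ is $(\pi(\tilde z_1),\ldots,\pi(\tilde z_n))\in D^n$.
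\end{proof}

\section{The construction}

Assume $\MAc$. If $\CH$ holds, let $M\subseteq\RRR$ be a dense $\Gd$ set of Lebesgue measure zero. Otherwise, let $M=\varnothing$. Fix the following lists, each indexed by $\alpha<\cccc$.
\begin{itemize}
\item All real numbers $r_\alpha$.
\item All compact sets $K_\alpha\subseteq\RRR^2$ such that $\pi[K_\alpha]$ contains a non-trivial interval.
\item All pairs $(A_\alpha,B_\alpha)$ of countable dense subsets of $\RRR^2$, with every pair repeated unboundedly often.
\item All pairs $(\rho_\alpha,f_\alpha)$, where $\rho_\alpha$ is a decreasing homeomorphism of $\RRR$ and $f_\alpha:T_\alpha\longrightarrow\RRR$ is a continuous function on a $\Gd$ subset $T_\alpha$ of $\RRR^2$.
\end{itemize}

We define increasing sequences $\langle\HH_\alpha:\alpha<\cccc\rangle$ and $\langle X_\alpha:\alpha<\cccc\rangle$ with the following properties.
\begin{enumerate}
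\item\label{small} $|\HH_\alpha|,|X_\alpha|\leq|\alpha|+\aleph_0$.
\item\label{good} $(\HH_\alpha,X_\alpha)$ is good.
\item\label{avoid} $X_\alpha\cap M^2=\varnothing$.
\item\label{cdh} If $A_\alpha\cup B_\alpha\subseteq X_\alpha$, then $g[A_\alpha]=B_\alpha$ for some $g\in\HH_{\alpha+1}$.
\item\label{meet} $r_\alpha\in\pi[X_{\alpha+1}]$ and $X_{\alpha+1}\cap K_\alpha\neq\varnothing$.
\item\label{kill} There are $x,y\in\RRR$ such that $(x,0)$ and $(\rho_\alpha(x),y)$ belong to $X_{\alpha+1}$, and either $(x,0)\notin T_\alpha$ or $f_\alpha(x,0)\neq y$.
\end{enumerate}

Let $\HH_0=X_0=\varnothing$, and let the pair at a limit stage be the union of the earlier ones. To pass from $\alpha$ to $\alpha+1$, we enlarge $(\HH_\alpha,X_\alpha)$ several times, writing $(\HH,X)$ for the current pair.

Call a point \emph{safe} if its orbit under $\langle\HH\rangle$ misses $M^2$. Call $x\in\RRR$ \emph{free} if $x\notin\pi[X]$ and $\varphi_w(x)\notin M$ for all $w\in\langle\HH\rangle$. Every point over a free $x$ is safe. To \emph{add} a safe point lying over $\RRR\setminus\pi[X]$ means to add its orbit to $X$, as in Lemma \ref{orbit}. This preserves (\ref{small}), (\ref{good}) and (\ref{avoid}). We need two observations.
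\begin{itemize}
\item Every non-trivial interval contains $\cccc$ free points.
\item For every $x$, there are infinitely many $y$ such that $(x,y)$ is safe.
\end{itemize}
Both are immediate when $M=\varnothing$. Under $\CH$ the group $\langle\HH\rangle$ is countable. The first observation then holds because $C^1$ maps preserve null sets. The second holds because each $w$ is affine and injective on the vertical line over $x$.

We begin with (\ref{cdh}), for which there is nothing to do unless $A_\alpha\cup B_\alpha\subseteq X_\alpha$. In that case, successively add one point over a free real from each member of a countable base of non-empty open subsets of $\RRR^2$. The union $W$ of the added orbits is dense, is preserved by $\HH$, and misses $X_\alpha$. Now apply Theorem \ref{generic} to $A_\alpha$, $B_\alpha$ and $W$, using part (b) if $\CH$ holds and part (a) otherwise. Pass to the resulting good pair. Condition (\ref{avoid}) survives, because part (b) adds no points. The set $\HH$ will not change again during this stage.

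For (\ref{meet}), add a safe point over $r_\alpha$, unless $r_\alpha\in\pi[X]$ already. Then add a point of $K_\alpha$ that lies over a free real.

Finally we arrange (\ref{kill}). Each $\varphi_w$ is increasing, so it agrees with $\rho_\alpha$ in at most one point. Hence there is a free $x$ such that $\rho_\alpha(x)\notin\pi[X]$ and $\rho_\alpha(x)\neq\varphi_w(x)$ for all $w\in\langle\HH\rangle$. Add $(x,0)$. After this, $\rho_\alpha(x)$ is still outside $\pi[X]$. So we can add a safe point $(\rho_\alpha(x),y)$, choosing $y\neq f_\alpha(x,0)$ if $(x,0)\in T_\alpha$. The current pair is $(\HH_{\alpha+1},X_{\alpha+1})$.

This completes the recursion. The required space is $X=\bigcup_{\alpha<\cccc}X_\alpha$.

\section{The verification}

By (\ref{good}) and (\ref{meet}), the map $\pi\upharpoonright X$ is a bijection onto $\RRR$. By (\ref{meet}), the set $X$ meets every horizontal segment, so it is dense in $\RRR^2$.

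To see that $X$ is connected, we use a classical argument (compare \cite{jones}). If it were not, there would be disjoint non-empty open subsets $U$ and $V$ of $\RRR^2$ that cover $X$. The closed set $K=\RRR^2\setminus(U\cup V)$ misses $X$. By (\ref{meet}), each compact subset of $K$ has a nowhere dense projection, so $\pi[K]$ is meager. The non-empty open sets $\pi[U]$ and $\pi[V]$ cover $\RRR$, so they intersect. Pick $x\in(\pi[U]\cap\pi[V])\setminus\pi[K]$. The vertical line over $x$ is contained in $U\cup V$ and meets both sets, which is impossible.

Next, let $A$ and $B$ be countable dense subsets of $X$. They are dense in $\RRR^2$. Since $\cccc$ has uncountable cofinality and the pair $(A,B)$ is listed unboundedly often, there is $\alpha$ with $(A,B)=(A_\alpha,B_\alpha)$ and $A\cup B\subseteq X_\alpha$. By (\ref{cdh}), some $g\in\HH_{\alpha+1}$ maps $A$ onto $B$. By (\ref{good}), we have $g[X_\beta]=X_\beta$ for all $\beta>\alpha$, so $g$ restricts to a homeomorphism of $X$. Thus $X$ is $\CDH$.

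To show that no two points can be exchanged, we use the extension theorem that underlies Lavrentiev's theorem (see \cite[Theorem 3.8]{kechris}).

\begin{theorem}[Kuratowski]\label{extension}
Let $Z$ be a space and $S\subseteq Z$. Every continuous function $S\longrightarrow\RRR$ extends continuously to a $\Gd$ subset of $Z$ that contains $S$.
\end{theorem}

Suppose that a homeomorphism $h$ of $X$ exchanges two distinct points. By Proposition \ref{order}(a), there is a monotone homeomorphism $\rho$ of $\RRR$ such that $\pi(h(z))=\rho(\pi(z))$ for all $z\in X$. Since $\rho$ exchanges two reals, it is decreasing. By Theorem \ref{extension}, the second coordinate of $h$ extends to a continuous function $f$ on a $\Gd$ set containing $X$. Choose $\alpha$ with $(\rho,f)=(\rho_\alpha,f_\alpha)$, and let $x$ and $y$ be given by (\ref{kill}). Then $(x,0)\in X\subseteq T_\alpha$, so $f(x,0)\neq y$. It follows that $h(x,0)=(\rho(x),f(x,0))$ and $(\rho(x),y)$ are distinct points of $X$ on the same vertical line. This contradicts the fact that $X$ is a graph.

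Finally, assume $\CH$. By (\ref{avoid}), the space $X$ misses the dense $\Gd$ set $M^2$, so it is covered by countably many closed nowhere dense subsets of the plane. Since $X$ is dense, their traces on $X$ are nowhere dense in $X$. Hence $X$ is meager in itself, and Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{baldwinbeaudoin}\textsc{S. Baldwin, R.E. Beaudoin.} Countable dense homogeneous spaces under Martin's axiom. \emph{Israel J. Math.} \textbf{65} (1989), 153--164.

\bibitem{bennett}\textsc{R. Bennett.} Countable dense homogeneous spaces. \emph{Fund. Math.} \textbf{74} (1972), 189--194.

\bibitem{blass}\textsc{A. Blass.} Combinatorial cardinal characteristics of the continuum. \emph{Handbook of Set Theory.} Springer, Dordrecht, 2010, 395--489.

\bibitem{franklin}\textsc{P. Franklin.} Analytic transformations of everywhere dense point sets. \emph{Trans. Amer. Math. Soc.} \textbf{27} (1925), 91--100.

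\bibitem{hrusakvanmill}\textsc{M. Hru\v{s}\'ak, J. van Mill.} The existence of a connected meager in itself CDH space is independent of ZFC. \emph{Proc. Amer. Math. Soc.} \textbf{146} (2018).

\bibitem{survey}\textsc{M. Hru\v{s}\'ak, J. van Mill.} Open problems on countable dense homogeneity. \emph{Topology Appl.} \textbf{241} (2018), 185--196.

\bibitem{jones}\textsc{F.B. Jones.} Connected and disconnected plane sets and the functional equation $f(x)+f(y)=f(x+y)$. \emph{Bull. Amer. Math. Soc.} \textbf{48} (1942), 115--120.

\bibitem{kechris}\textsc{A.S. Kechris.} \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer, New York, 1995.

\bibitem{kok}\textsc{H. Kok.} \emph{Connected orderable spaces.} Mathematical Centre Tracts, 49. Mathematisch Centrum, Amsterdam, 1973.

\bibitem{medini}\textsc{A. Medini.} Products and countable dense homogeneity. arXiv:1307.0184.

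\bibitem{vanmills}\textsc{J. van Mill.} On countable dense and strong $n$-homogeneity. \emph{Fund. Math.} \textbf{214} (2011), 215--239.

\bibitem{vanmilln}\textsc{J. van Mill.} On countable dense and $n$-homogeneity. \emph{Canad. Math. Bull.} \textbf{56} (2013), 860--869.

\bibitem{saltsman}\textsc{W.L. Saltsman.} Concerning the existence of a connected, countable dense homogeneous subset of the plane which is not strongly locally homogeneous. \emph{Topology Proc.} \textbf{16} (1991), 137--176.

\bibitem{smale}\textsc{S. Smale.} Stable manifolds for differential equations and diffeomorphisms. \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{17} (1963), 97--116.

\bibitem{ungar}\textsc{G.S. Ungar.} Countable dense homogeneity and $n$-homogeneity. \emph{Fund. Math.} \textbf{99} (1978), 155--160.

\bibitem{watson}\textsc{S. Watson.} Problems I wish I could solve. \emph{Open Problems in Topology.} North-Holland, Amsterdam, 1990, 37--76.

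\end{thebibliography}
\end{document}
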